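\documentclass{amsart}
\usepackage{array,amssymb}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\G{\widehat\Gamma}
\def\Gr{\mathrm{Gr}}
\def\Sym{\mathrm{Sym}}
\def\Re{\mathrm{Re\,}}
\def\Im{\mathrm{Im\,}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title[Conifold monodromy in flag varieties]{Conifold monodromy for Calabi-Yau manifolds in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Yang and Yui expressed the conifold monodromy of the fourteen hypergeometric Calabi-Yau equations, in the Frobenius basis, through the degree and Chern numbers of a threefold. They found the same matrix numerically for fifteen further equations of geometric origin. We prove the formula, in every dimension, for all Calabi-Yau complete intersections in all flag varieties $G/P$. We also prove it for Calabi-Yau zero loci of sums of Schur functors of the dual tautological bundle on $\Gr(k,N)$, with no exception when $k\le3$ and with finitely many possible exceptions for each larger $k$. All fifteen numerically observed cases are established.
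\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Calabi-Yau threefold with an ample class $H$. In many cases mirror symmetry attaches to $X$ a fourth-order differential operator with maximally unipotent monodromy at $z=0$. For the quintic it is
$$
\theta^4-5z(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4),\qquad\theta=z\,d/dz .
$$
Such an operator has a Frobenius basis $y_0,\ldots,y_3$, characterized by $\sum y_j\epsilon^j=z^\epsilon(1+O(z))$ modulo $\epsilon^4$. Put
$$
d=H^3,\qquad b=c_2\cdot H/24,\qquad a=c_3\,\zeta(3)/(2\pi i)^3 .
$$
For the fourteen hypergeometric operators, Chen, Yang and Yui \cite[Theorem 1]{CYY} proved that the monodromy matrices around $0$ and around the conifold point, in the ordered basis $y_j/(2\pi i)^j$, $j=3,2,1,0$, are
\begin{equation}\label{matrices}
\begin{pmatrix}1&1&1/2&1/6\\0&1&1&1/2\\0&0&1&1\\0&0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1+a&0&ab/d&a^2/d\\-b&1&-b^2/d&-ab/d\\0&0&1&0\\-d&0&-b&1-a\end{pmatrix}.
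\end{equation}
They observed the same matrices numerically for Equations 15--28 and 186 of \cite{AESZ}; see also \cite{ES}. Their proof recovers the conifold monodromy from those at $0$ and $\infty$, which is no longer possible when there are further singularities. The second matrix represents the spherical twist by $\cO_X$, and Kontsevich's homological mirror symmetry predicts that this twist occurs as a monodromy in general. In this paper we prove the prediction for two large classes of Calabi-Yau manifolds whose ambient spaces need not be toric.

Several earlier works are relevant. For complete intersections in toric varieties the prediction was studied by Horja \cite{Horja}, and our results for products of projective spaces overlap with his. Eager, Hori, Knapp and Romo \cite{EHKR} derive such twists in some non-abelian models by physical brane transport. The closest work is that on Gamma conjecture I of Galkin, Golyshev and Iritani \cite{GGI}, which they proved for Grassmannians and Chow \cite{Chow} proved for flag varieties. Iritani \cite{Iritani} showed that, given a suitable positive Laurent polynomial mirror of a Fano manifold, the Gamma class of an anticanonical hypersurface gives the period of a vanishing cycle. He has a corresponding period formula for complete intersections when the mirror splits accordingly. We take the use of the Laplace transform from \cite{GI,Iritani}, and we use Chow's theorem as an input.

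When all the divisors are proportional to the canonical class, Theorem 1 below is a fairly direct consequence of these works, apart from the exact coefficient of the twist. We obtain that coefficient by a deformation argument. Arbitrary nef divisors are handled by a concavity property of quantum cohomology, and bundles that do not split by a direct analysis of a complex saddle point.

\section{Statements of results}

Let $F$ be a Fano manifold of dimension $D$ whose nef cone is spanned by a basis $\omega_1,\ldots,\omega_\ell$ of $H^2(F,\Z)$. We use only even cohomology, and $v\mapsto v^\vee$ multiplies $H^{2p}$ by $(-1)^p$. Let $E$ be a globally generated bundle with Chern roots $e_1,\ldots,e_r$ and $c_1(E)=c_1(F)=:c_1$. Let $X$ be a smooth zero locus of $E$, of dimension $n=D-r\ge1$. We call $X$ \emph{Calabi-Yau} if $H^p(X,\cO_X)$ is $\C$ for $p=0,n$ and vanishes otherwise. Write $\G_F=\prod\Gamma(1+x)$, the product being over the Chern roots of $TF$, and put
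$$
\G_X=\G_F\Big/\prod_j\Gamma(1+e_j)\in H^*(F),\qquad\int_Xv=\int_Fe_1\cdots e_r\,v .
$$

The Frobenius basis is replaced by the $I$-function, an $H^*(F)$-valued series recalled below. We say that $I$ has \emph{standard conifold monodromy} at $z_c$ if, near $z_c$, it continues analytically off a smooth hypersurface through $z_c$, and a positive loop around this hypersurface acts by
\begin{equation}\label{twist}
I\longmapsto I-Z\,\G_X,\qquad Z=(2\pi i)^{-n}\int_X\G_X^\vee\,I .
\end{equation}
On the classes $\G_X\sum_p(2\pi i)^p\mathrm{ch}_p(V)$ this is the map $V\mapsto V-\chi(V)\cO_X$.

First let $E$ be a sum of nontrivial line bundles $L_j=\sum_aL_{ja}\omega_a$. If $J(q)=\sum_\beta J_\beta q^{\beta+\omega}$ is the small $J$-function of $F$ at $\hbar=1$, then
\begin{equation}\label{I1}
I(z)=\sum_\beta J_\beta\,z^{\beta+\omega}\prod_{j=1}^r(1+L_j)_{L_j\cdot\beta},
\end{equation}
where $(x)_m=x(x+1)\cdots(x+m-1)$. Let $T(q)$ be the spectral radius of quantum multiplication by $c_1$. For $z\in\R_{>0}^\ell$ put
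$$
\Theta(z)=\max_{u\in\Sigma}T(zu^L),\qquad(zu^L)_a=z_a\prod_ju_j^{L_{ja}},
$$
where $\Sigma$ is the simplex $u_j\ge0$, $\sum u_j=1$.

\begin{Theorem}
Let $F=G/P$, with $G$ semisimple and $P$ parabolic, and let $X\subset F$ be any Calabi-Yau complete intersection. Then $\Theta$ is real analytic, the series \eqref{I1} converges for $\Theta(|z_1|,\ldots,|z_\ell|)<1$, and $I$ has standard conifold monodromy at every positive point of the hypersurface $\Theta=1$.
\end{Theorem}

Next let $F=\Gr(k,N)$, $2\le k<N$, with tautological subbundle $\cS$. Let $x_1,\ldots,x_k$ be the Chern roots of $\cS^*$, and put $H=\sum x_j$ and $\Delta(x)=\prod_{j<l}(x_j-x_l)$. Let $E$ be a direct sum of Schur functors of $\cS^*$, each of degree at least $2$. (A summand $\cS^*$ would only lower $N$ by one.) The Chern roots of $E$ are $\mu(x)=\sum\mu_jx_j$, where $\mu\in\Z_{\ge0}^k$ runs over the $r$ weights, counted with multiplicity. We have $\sum_\mu\mu_j=N$ for each $j$. The $I$-function is \cite{BCK,CKS}
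\begin{equation}\label{I2}
I(z)=\sum_{\beta\in\Z_{\ge0}^k}(-1)^{(k-1)|\beta|}z^{|\beta|+H}\,\frac{\Delta(x+\beta)}{\Delta(x)}\,
\frac{\prod_\mu(1+\mu(x))_{\mu(\beta)}}{\prod_j(1+x_j)_{\beta_j}^N}.
\end{equation}
For sums of line bundles it agrees with \eqref{I1}, by \cite{BCK}. Set $\delta=\sum_\mu\min(\mu_1,\mu_2)$.

\begin{Theorem}
Suppose that the zero locus $X\subset\Gr(k,N)$ of $E$ is Calabi-Yau, and that either $k\le3$ or $\delta>4(k-1)$. Then there is $z_c>0$ such that \eqref{I2} continues analytically along $(0,z_c)$ and has standard conifold monodromy at $z_c$.
\end{Theorem}

A summand of degree $m$ contributes at least $\max(1,\lfloor m/k\rfloor)$ to $\delta$. Hence for each $k$ only finitely many pairs $(N,E)$ are left out.

For threefolds we recover the matrices of \cite{CYY}. Put $H=\sum\omega_a$. When $\ell>1$, we assume that a group of automorphisms of $F$ permutes the $L_j$ and permutes the $\omega_a$ transitively, and we restrict $I$ to $z_1=\cdots=z_\ell=z$. Let $Y$ denote the space of determinantal nets of conics, a Fano sixfold of index $3$.

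\begin{Theorem}
Let $X$ be a threefold as in Theorem 1 or Theorem 2, or the intersection of three hyperplane sections of $Y$. Then the functions $y_j=d^{-1}\int_XH^{3-j}I$ have the monodromy matrices \eqref{matrices} around $0$ and $z_c$. In particular, \eqref{matrices} holds for the Frobenius basis of each of the following fifteen equations of \cite{AESZ}.
$$
\extrarowheight2pt
\begin{array}{|c|l|l||c|l|l|}\hline
\#&F&L_j&\#&F&L_j\\\hline
15&(\P^2)^2&(3,3)&23&(\P^4)^2&(1,1),(2,0)^2,(0,2)^2\\
16&(\P^1)^4&(2,2,2,2)&24&\Gr(2,5)&1,1,3\\
17&(\P^2)^3&(1,1,1)^3&25&\Gr(2,5)&1,2,2\\
18&(\P^3)^2&(1,1)^2,(2,2)&26&\Gr(2,6)&1^4,2\\
19&(\P^3)^2&(1,1),(1,2),(2,1)&27&\Gr(2,7)&1^7\\
20&(\P^3)^2&(1,1),(3,0),(0,3)&28&\Gr(3,6)&1^6\\
21&(\P^4)^2&(1,1)^3,(2,0),(0,2)&186&Y&1^3\\
22&(\P^4)^2&(1,1)^5&&&\\\hline
\end{array}
$$
\end{Theorem}

\noindent{\bf Example 1.} For Equation 27 we get $z_c=(2\cos\frac\pi7)^{-7}=0.01621\ldots$, which is the point found in \cite[Example 2]{CYY}.
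\medskip

\noindent{\bf Example 2.} Theorem 3 applies to the threefolds cut out by $\cS^*(1)\oplus\cO(1)^3$ on $\Gr(2,6)$ and by $(\wedge^2\cS^*)^{\oplus4}$ on $\Gr(3,8)$; see \cite{IIM}. Theorem 2 applies to every Calabi-Yau variety of lines or planes in a complete intersection. Since $\delta(\Sym^5\cS^*)=\binom{k+2}3+k$, it applies to linear subspaces of any dimension as soon as one equation has degree at least $5$.
\medskip

\noindent{\bf Remark.} One expects \eqref{twist} for the Calabi-Yau zero locus of any globally generated homogeneous bundle on any $G/P$. We do not prove this. Nor do we determine the monodromy around the other singular points.

\section{A general approach}

For odd $n$ the map \eqref{twist} is a transvection, whose coefficient is not determined by its direction. We deform it to a complex reflection, whose coefficient is determined by its eigenvalue.

Let $\nu\in\C^r$ satisfy $|\Re\nu_j|<1$. In the case \eqref{I2} we take all $\nu_j$ equal. Define $I_\nu$ by replacing each factor $(1+e_j)_m$ in $I$ by $(1+\nu_j+e_j)_m$. Put $\nu_+=\sum\nu_j$ and
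$$
\G_\nu=\frac{\G_F}{\prod\Gamma(1+\nu_j+e_j)},\quad
\langle v,w\rangle_\nu=\int_Fv\,w^\vee\prod_j(e_j+\nu_j),\quad
\kappa(\nu)=\frac{n-1}2-\nu_+ .
$$
We call $\nu$ \emph{generic} if $\nu_+\notin\Q$.

Let $M_a(q)$ be quantum multiplication by $\omega_a$, and let $\theta_a=q_a\partial/\partial q_a$. The fundamental solution $\Psi(q)=q^\omega(1+O(q))\in\mathrm{End}\,H^*(F)$ has $q^{-\omega}\Psi$ entire and satisfies \cite{Givental}
\begin{equation}\label{Psi}
\theta_a\Psi=\Psi M_a,\qquad J=\Psi1,\qquad\int_F(\Psi v)\bar J=\int_Fv,
\end{equation}
where $\bar J=\sum\bar J_\beta q^{\beta-\omega}$ and $\bar J_\beta=(-1)^{c_1\cdot\beta}J_\beta^\vee$. We also recall from \cite{Martin} that $v\mapsto\Delta(x)v$ identifies $H^*(\Gr(k,N))$ with the antisymmetric part of $H^*((\P^{N-1})^k)$, and that $\int_{\Gr}v=\pm\frac1{k!}\int\Delta^2v$. The first lemma is a form of Givental's polynomiality argument.

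\begin{Lemma}\label{orth}
For $n\ge1$ we have $\langle I_\nu,I_{-\nu}\rangle_\nu=0$.
\end{Lemma}

\begin{proof}
Let $P$ be a polynomial in $\ell$ variables. By \eqref{Psi}, $\int_F(P(\theta)J)\bar J=\int_FP(\theta+M)1$. The coefficient of $q^\beta$ in $P(\theta+M)1$ has complex degree at most $\deg P-c_1\cdot\beta$. Hence
$$
\sum_{\beta'+\beta''=\beta}\int_FP(\omega+\beta')J_{\beta'}\bar J_{\beta''}=0\qquad\text{if }\deg P<D+c_1\cdot\beta .
$$
In the case \eqref{I1}, the coefficient of $z^\beta$ in $\langle I_\nu,I_{-\nu}\rangle_\nu$ is this sum for
$$
P(\sigma)=\prod_j\prod_{m=0}^{L_j\cdot\beta}(L_j(\sigma)+\nu_j-m),
$$
which has degree $r+c_1\cdot\beta$. In the case \eqref{I2}, apply the same identity to $(\P^{N-1})^k$ and the classes $\mu(x)$, with $P$ multiplied by $\Delta(\sigma)\Delta(\sigma-\beta)$. The degree condition becomes $r+k(k-1)<k(N-1)$, which is $n>0$.
\end{proof}

\begin{Lemma}\label{criterion}
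Let $\tau$ be holomorphic near $z_c$, with $\tau(z_c)=0$ and $d\tau\ne0$. Suppose that $I_\nu$ continues holomorphically in $(z,\nu)$ along a path leading to $z_c$, and that the following hold.
\begin{enumerate}
\item[(i)] For generic $\nu$ we have, near $z_c$,
\begin{equation}\label{local}
I_\nu=R_\nu+\tau^{\kappa(\nu)}g_\nu\,\G_\nu,\qquad g_\nu(z_c)\ne0,
\end{equation}
where $R_\nu$ and the scalar function $g_\nu$ are holomorphic in $z$ and locally in $\nu$.
\item[(ii)] $\langle I_\nu,I_{-\nu}\rangle_\nu$ is a rational function of $z$.
\item[(iii)] $\chi(\wedge^pE^*)=0$ for $0<p<r$. In the case \eqref{I1} this holds for each line bundle summand of $\wedge^pE^*$.
\end{enumerate}
Then for every $\nu$ the monodromy around $\tau=0$ is
\begin{equation}\label{twistnu}
I_\nu\longmapsto I_\nu-(2\pi i)^{-n}e^{-\pi i\nu_+}\langle I_\nu,\G_{-\nu}\rangle_\nu\,\G_\nu .
\end{equation}
For $\nu=0$ this is \eqref{twist}.
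\end{Lemma}

\begin{proof}
The reflection formula for $\Gamma$, the Riemann-Roch theorem and (iii) give
\begin{align*}
\langle\G_\nu,\G_{-\nu}\rangle_\nu
&=(2\pi i)^ne^{\pi i\nu_+}\int_F\mathrm{Td}(F)\prod_j(1-e^{-2\pi i\nu_j}e^{-e_j})\\
&=(2\pi i)^ne^{\pi i\nu_+}\bigl(1-e^{2\pi i\kappa(\nu)}\bigr).
\end{align*}
Let $\nu$ be generic, and substitute \eqref{local} in (ii). The four resulting terms have exponents $0$, $\kappa(\nu)$, $\kappa(-\nu)$ and $n-1$. The third differs from the others modulo $\Z$, so $\langle R_\nu,\G_{-\nu}\rangle_\nu=0$. Therefore
$$
\langle I_\nu,\G_{-\nu}\rangle_\nu=\tau^{\kappa(\nu)}g_\nu\langle\G_\nu,\G_{-\nu}\rangle_\nu .
$$
The loop adds $(e^{2\pi i\kappa(\nu)}-1)\tau^{\kappa(\nu)}g_\nu\G_\nu$ to $I_\nu$, and \eqref{twistnu} follows.

If $\nu$ is not generic, take a small irrational $\epsilon>0$. The circle $\nu+\epsilon e^{i\varphi}(1,\ldots,1)$ consists of generic points, and by compactness \eqref{local} holds for all of them in one neighborhood of $z_c$. On the initial branch, both $I_\nu$ and the right side of \eqref{twistnu} equal their means over this circle. Taking means gives the continuation of $I_\nu$ and the formula.
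\end{proof}

To verify (i) we use a classical fact about pinched integrals; compare \cite{Pham}.

\begin{Lemma}\label{pinch}
Let $f(u,v,z)$ and $\psi(u,v,z)$ be holomorphic near $(0,0,z_c)$, where $u\in\C^m$ and $v\in\C^{m'}$. Suppose that at this point
$$
f=0,\quad d_uf=0,\quad\Re\mathrm{Hess}_uf>0,\quad\Re\partial f/\partial v_j>0,\quad\psi\ne0 .
$$
Let $\tau(z)$ be the critical value of $f(\cdot,0,z)$. Let $e\in\C\setminus\Q$ and $a_j\in\Q_{>0}$, and let $Q=[-\epsilon,\epsilon]^m\times[0,\epsilon]^{m'}$ be small. For those $z$ near $z_c$ at which $\Re f>0$ on $Q$, we have
$$
\int_Qf^e\psi\prod v_j^{a_j-1}\,du\,dv=R(z)+\tau^{e+m/2+\sum a_j}g(z).
$$
Here $R$ and $g$ are holomorphic near $z_c$ and $g(z_c)\ne0$. They depend holomorphically on $e$ and on any parameters in $\psi$.
\end{Lemma}

\begin{proof}
On $Q$ we have $\Re f(u,v,z_c)\ge c(|u|^2+|v|)$ with $c>0$. So the part of $Q$ outside any neighborhood of the origin contributes a holomorphic function. We may thus integrate one variable at a time, keeping the others in a much smaller box.

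For a variable $v_j$, put $f_1=f|_{v_j=0}$ and $a=a_j$, and use $x=f-f_1$ as a coordinate. For a variable $u_j$, put $a=1/2$ and use a Morse coordinate $w$ with $f=f_1+w^2$. The path then runs from the sector $|\arg(-w)|<\pi/4$ to the sector $|\arg w|<\pi/4$. It crosses the imaginary axis, so $\Re f_1>0$, and it stays in the star-shaped region $\Re(f_1+w^2)>0$. Moving its endpoints within these sectors changes the integral by a holomorphic function. So we may replace it by a symmetric real segment and put $x=w^2$.

In both cases we obtain, up to a holomorphic function, $\int_0^{x_0}(f_1+x)^ex^{a-1}\psi_1\,dx$. Here $x_0>0$, and $\psi_1$ is holomorphic for $|x|\le x_0$ and nonzero at the origin. Expand $\psi_1$ in powers of $x$ and use, for $b\in a+\Z_{\ge0}$,
$$
\int_0^{x_0}(f_1+x)^ex^{b-1}dx=\frac{\Gamma(b)\Gamma(-e-b)}{\Gamma(-e)}f_1^{e+b}+\sum_{l\ge0}\binom el\frac{f_1^l\,x_0^{e+b-l}}{e+b-l}.
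$$
The Gamma quotient grows at most polynomially in $b$, so the sums converge for small $f_1$. The result is a holomorphic function plus $f_1^{e+a}$ times a unit. Finally, $f_1$ satisfies the hypotheses in the remaining variables, because Schur complements preserve positivity of the real part.
\end{proof}

\section{The complete intersection cases}

Write $M(q)$ for quantum multiplication by $c_1$, and $L_A=\sum_{j\in A}L_j$.

\begin{Proposition}\label{laplace}
Let $L_1,\ldots,L_r$ be nef classes with sum $c_1$. Suppose that $n\ge1$, or that $F=\P^{r-1}$ and all $L_j=H$. Assume that
\begin{enumerate}
\item[(a)] for all $q>0$, $T(q)$ is a simple eigenvalue of $M(q)$;
\item[(b)] the line spanned by $J(t^{c_1})$ tends to that spanned by $\G_F$ as $t\to+\infty$;
\item[(c)] for all $z>0$, the function $T(zu^L)$ on $\Sigma$ has a unique maximum, which is interior and nondegenerate;
\item[(d)] $\chi(\cO(-L_A))=0$ for every nonempty proper subset $A$.
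\end{enumerate}
Then $\Theta$ is real analytic, $I_\nu$ is holomorphic near $\{z>0:\Theta(z)<1\}$, and \eqref{twistnu} holds at every positive point of $\Theta=1$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} Let $\mathsf m$ act on $H^{2p}(F)$ by $p-D/2$, and put $\Psi_t=\Psi(t^{c_1}q)t^{-\mathsf m}$. By \eqref{Psi} and homogeneity,
$$
\partial_t\Psi_t=\Psi_t(M(q)-\mathsf m/t),\qquad\theta_a\Psi_t=t\Psi_tM_a(q),\qquad J(t^{c_1}q)=t^{-D/2}\Psi_t1 .
$$
For $q>0$ let $\Pi$ be the spectral projector for $T=T(q)$. It is self-adjoint for the Poincar\'e pairing and $\mathsf m$ is skew-adjoint, so $\mathrm{tr}(\mathsf m\Pi)=0$. A left eigenvector $\xi$ for $T$ is a multiple of a character of the quantum cohomology ring, and we normalize it by $\xi(1)=1$. All other eigenvalues have real part less than $T$. The splitting theorem at an irregular singular point \cite[\S12]{Wasow} therefore gives
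\begin{equation}\label{asymp}
e^{-Tt}\Psi_t\longrightarrow\gamma(q)\,\xi\quad(t\to+\infty),\qquad0\ne\gamma(q)\in H^*(F).
\end{equation}
It also gives $\phi\Psi_t=O(e^{(T-\epsilon)t})$ for every linear form $\phi$ that vanishes on $\gamma(q)$.

By the equations in $q$, moving to a nearby $q'$ changes the norm of $\phi\Psi_t$ by a factor $e^{O(|q-q'|)t}$. So $\phi$ vanishes on $\gamma(q')$ too, and the line spanned by $\gamma(q)$ is constant (compare \cite{GHIKLS}). By (b) it is spanned by $\G_F$.

\emph{Step 2.} Put
$$
K(q)=\int_0^\infty e^{-t}J(t^{c_1}q)\,t^{r+\nu_+-1}dt,\qquad\alpha=r+\nu_+-D/2 .
$$
By Gronwall's inequality, $q^{-\omega}K(q)$ is holomorphic on the set of complex $q$ where $M(q)$ has spectral radius less than $1$.

Now let $\nu$ be generic, and let $q$ be near a positive point at which $T=1$. There we continue $T$ holomorphically as an eigenvalue. Integration by parts shows that $U(\zeta)=\int_1^\infty e^{-\zeta t}\Psi_tt^{\alpha-1}dt$ and $V(\zeta)=e^{-\zeta}\Psi(q)$ satisfy
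$$
U'=-\bigl(U(\alpha-\mathsf m)+V\bigr)(\zeta-M)^{-1},\qquad V'=-V .
$$
This system has a simple pole at $\zeta=T$, whose residue has rank one and trace $-\alpha\notin\Z$. By the method of Frobenius, $U=R+(\zeta-T)^{-\alpha}\gamma'\psi(\zeta)$. Here $R$ is holomorphic, $\psi$ is a holomorphic row with $\psi(T)=\xi$, and $\gamma'$ is a column independent of $\zeta$. All three are holomorphic in $q$ and $\nu$. For real $q$ and large $m$, \eqref{asymp} gives
$$
U^{(m)}\sim(-1)^m\Gamma(\alpha+m)(\zeta-T)^{-\alpha-m}\gamma(q)\xi\qquad(\zeta\downarrow T),
$$
so $\gamma'=\Gamma(\alpha)\gamma(q)$. Setting $\zeta=1$ and applying $U$ to the class $1$, we obtain
\begin{equation}\label{K}
K(q)=(\text{holomorphic})+(1-T(q))^{-\alpha}\cdot(\text{unit})\cdot\G_F .
\end{equation}

\emph{Step 3.} For small $z$, termwise integration gives
\begin{equation}\label{LI}
\prod_j\Gamma(1+\nu_j+L_j)\,I_\nu(z)=\int_{\R_{>0}^r}e^{-\sum p_j}p^\nu J(zp^L)\,dp=\int_\Sigma K(zu^L)u^\nu\,du .
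\end{equation}
The last integral is holomorphic near every $z>0$ with $\Theta(z)<1$. By (c) and the implicit function theorem, $\Theta$ is analytic. Also $d\Theta\ne0$, since $\Theta(t^{c_1}z)=t\Theta(z)$.

If $\Theta(z_c)=1$, only a neighborhood of the maximum in (c) contributes to the singularity. Apply \eqref{K} and Lemma \ref{pinch} with $f=1-T(zu^L)$. This gives \eqref{local} with $\tau=1-\Theta$, because $-\alpha+(r-1)/2=\kappa(\nu)$.

It remains to check (ii) of Lemma \ref{criterion}. For $n\ge1$ this is Lemma \ref{orth}. For $F=\P^{r-1}$ and $L_j=H$, the coefficient of $z^\beta$ in $\langle I_\nu,I_{-\nu}\rangle_\nu$ is the sum of the finite residues of $\prod_j\prod_{m=0}^\beta(\sigma+\nu_j-m)/(\sigma-m)$. This sum is $(\beta+1)\nu_+$, so the pairing is $\nu_+/(1-z)^2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We verify (a)--(d). The variety $F$ is a product of flag varieties of simple groups, which we call its factors.

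In the Schubert basis, the entries of $M_a(q)$ are polynomials with nonnegative coefficients. For each factor, $M(q)$ is an irreducible matrix when $q>0$ \cite{CL}, and this property passes to products. So (a) follows from the Perron-Frobenius theorem. Condition (b) for each factor is Chow's theorem \cite{Chow}, and both $J$ and $\G$ are multiplicative.

\emph{Condition (d).} Join $j$ and $l$ by an edge if $L_j$ and $L_l$ are both nontrivial on some factor. Suppose first that this graph is connected. For a nef class $L$, let $\Phi(L)$ be the set of positive roots $\alpha$ with $\langle L,\alpha^\vee\rangle>0$. Then $L$ is pulled back from an ample class on a flag variety of dimension $|\Phi(L)|$, so $\cO(-L)$ has cohomology at most in that degree. If $A'$ is the complement of $A$, Serre duality shows that $H^*(\cO(-L_A))\ne0$ forces $|\Phi(L_A)|+|\Phi(L_{A'})|=D$. But these two sets have a union of size $D$, and they share the highest root of some factor. Hence $H^*(\cO(-L_A))=0$.

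The Koszul complex then gives $\dim H^*(X,\cO_X)=2$, also when $n=0$. In general $X$ is a product of such varieties, one for each component of the graph. Since $X$ is Calabi-Yau, the graph is connected and (d) holds.

\emph{Condition (c).} Let $\xi$ and $v$ be positive left and right eigenvectors for $T(q)$, with $\xi v=1$. They are eigenvectors of every $M_a$, so $\sigma_a=\xi M_av$ is the spectral radius of $M_a$. We have
$$
\theta_b\sigma_a=\xi(\theta_bM_a)v=\theta_a\sigma_b\ge0 .
$$
Since $\sigma_a(t^{c_1}q)=t\sigma_a(q)$, this symmetry gives $\theta_aT=\sigma_a$.

We claim that $\theta_b\sigma_a>0$ when $\omega_a$ and $\omega_b$ belong to the same factor. Consider the rational curve attached to the highest root of that factor. Its class $\beta$ has $\beta_a\beta_b>0$. Every other positive root pairs to $0$ or $1$ with the corresponding coroot, so the normal bundle $\mathcal N$ is filtered by line bundles of degrees $0$ and $1$. Thus $H^0(\mathcal N(-2))=0$, and the evaluation map $\overline M_{0,2}(F,\beta)\to F\times F$ is generically finite onto its image. Some two-point invariant of degree $\beta$ is therefore nonzero. So $\theta_bM_a\ne0$, which proves the claim.

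Put $\mathcal T(u)=T(zu^L)$. This function is continuous and homogeneous of degree one on $\R_{\ge0}^r$. Let $\partial_j=u_j\partial/\partial u_j$. In the interior, the numbers $h_{jl}=\partial_j\partial_l\mathcal T$ are nonnegative, and they are positive on the edges of the graph. By homogeneity $\sum_lh_{jl}=\partial_j\mathcal T$, so
$$
\sum_{j,l}u_ju_l\frac{\partial^2\mathcal T}{\partial u_j\partial u_l}w_jw_l=-\frac12\sum_{j,l}h_{jl}(w_j-w_l)^2 .
$$
As the graph is connected, $\mathcal T$ has negative definite Hessian on the interior of $\Sigma$.

We must still exclude a maximum at a boundary point $u^0$. Let $A=\{j:u_j^0=0\}$, and obtain $u^\epsilon$ by replacing these zeros by $\epsilon$. The spectral radius of quantum multiplication $M_A$ by $L_A$ is $\sigma_A=\sum_{j\in A}\partial_j\mathcal T$. By connectedness it depends on some $u_l$ with $l\notin A$, and hence so does $\mathrm{tr}\,M_A^m$ for some $m$. This trace is a homogeneous polynomial of degree $m$ in $u$ with nonnegative coefficients. At $u^\epsilon$ it is therefore at least $c\epsilon^{m-1}$. It follows that
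$$
\frac d{d\epsilon}\mathcal T(u^\epsilon)=\frac{\sigma_A(u^\epsilon)}\epsilon\ge c'\epsilon^{-1/m},\qquad c'>0 .
$$
So $\mathcal T(u^\epsilon)/(1+|A|\epsilon)>\mathcal T(u^0)$ for small $\epsilon$, and (c) holds.

Proposition \ref{laplace} now gives the monodromy. Finally, the spectral radius of $M(q)$ is at most $T(q')$ whenever $|q_a|\le q_a'$ for all $a$. By \eqref{LI}, $z^{-\omega}I$ is holomorphic on every polydisc whose radii satisfy $\Theta<1$.
\end{proof}

\noindent{\bf Remark.} Proposition \ref{laplace} contains the fourteen cases of \cite[Theorem 1]{CYY}. For the operator $\theta^4-Cz\prod(\theta+\alpha_j)$, take $F=\P^3$, $L_j=H$ and $\nu_j=\alpha_j-1$. Then $I_\nu(Cz)=C^H\sum y_jH^j$, and
$$
\G_\nu=C^H\G_X\Big/\prod\Gamma(\alpha_j),\qquad\G_{-\nu}^\vee\prod(H+\nu_j)=\G_\nu^\vee,\qquad\prod\Gamma(\alpha_j)^{-2}=\frac d{(2\pi)^4}.
$$
With these values \eqref{twistnu} becomes \eqref{twist} for the threefold $X$.

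\section{The vector bundle cases}

In this section we assume the hypotheses of Theorem 2. By Theorem 1 we may also assume that $E$ is not a sum of line bundles. For $0<m<k$ put
$$
\delta_m=\sum_\mu\min(\mu_1+\cdots+\mu_m,\ \mu_{m+1}+\cdots+\mu_k).
$$

\begin{Lemma}\label{bott}
We have $\delta_m>2m(k-m)$ for $0<m<k$, and $H^*(\wedge^pE^*)=0$ for $0<p<r$.
\end{Lemma}

\begin{proof}
Pairing indices on the two sides gives $\delta_m\ge\min(m,k-m)\delta$. This settles the inequality for $k\ge4$. For $k\le3$, note that $\delta$, $\delta_1$ and $n+k^2=kN-r$ are additive in $E$. The small summands contribute as follows.
$$
\begin{array}{|c|c|ccccc|}\hline
&&\cO(b)&\wedge^2\cS^*&\Sym^2\cS^*&\cS^*(1)&\Sym^3\cS^*\\\hline
k=2&\delta=\delta_1&b&1&1&2&2\\
&n+4&2b-1&1&3&4&8\\\hline
k=3&\delta&b&1&1&3&3\\
&\delta_1=\delta_2&b&2&2&4&5\\
&n+9&3b-1&3&6&9&20\\\hline
\end{array}
$$
Every other irreducible summand has $\delta\ge3$ if $k=2$. It has $\delta\ge4$ and $\delta_1\ge5$ if $k=3$. Since $n\ge1$, the inequality can fail only for the following bundles:
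\begin{itemize}
\item $(\Sym^2\cS^*)^{\oplus2}$ with $k=2,3$, where $X$ is the abelian variety of maximal linear subspaces in an intersection of two quadrics;
\item $\Sym^3\cS^*$ with $k=2$, where $X$ is the holomorphic symplectic variety of lines on a cubic fourfold;
\item $\Sym^2\cS^*\oplus\cO(1)^2$ and $\Sym^2\cS^*\oplus\cO(2)$ on $\Gr(3,6)$, where $X$ is disconnected.
\end{itemize}
None of these is Calabi-Yau in our sense.

By Bott's theorem, the Schur functor of $\cS$ with highest weight $\lambda$ has cohomology only if, for some $m$, we have $\lambda_j\ge N-k+m$ for $j\le m$ and $\lambda_j\le m$ for $j>m$. In that case
$$
\sum_{j\le m}\lambda_j-\sum_{j>m}\lambda_j\ge mN-2m(k-m).
$$
If $\lambda$ is a weight of $\wedge^pE$ and $0<m<k$, the left side is at most $mN-\delta_m$, a contradiction. The values $m=0$ and $m=k$ force $p=0$ and $p=r$.
\end{proof}

The singular point comes from a complex saddle point. Put $\rho_j=\frac{k+1}2-j$ and, for $s_1,\ldots,s_k$ in the right half-plane,
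$$
h_j(s)=N\log s_j-\sum_\mu\mu_j\log\mu(s),\qquad\vartheta_j=\arg s_j .
$$
We shall use the identity $\sum_{\mu_j>\mu_l}(\mu_j-\mu_l)=N-\delta$ for $j\ne l$.

\begin{Lemma}\label{saddle}
There are $z_c>0$ and $s$ such that $h_j(s)=\log z_c+2\pi i\rho_j$, $s_{k+1-j}=\bar s_j$ and $\pi/2>\vartheta_1>\cdots>\vartheta_k$. For $k\ge4$ we may take $\vartheta_1<\pi/4$.
\end{Lemma}

\begin{proof}[Proof of the case $k\ge4$]
Write $s=e^w$ and $g_j(w)=\frac1N\sum_\mu\mu_j\log\mu(e^w)$. Let $\mathcal K$ be the compact convex set defined by
$$
\sum w_j=0,\qquad w_{k+1-j}=\bar w_j,\qquad|w_j-w_l|\le2\pi(k-1)/\delta<\pi/2 .
$$
If $w'$ is obtained from $w\in\mathcal K$ by exchanging $w_j$ and $w_l$, then
$$
g_j-g_l=\frac1N\sum_{\mu_j>\mu_l}(\mu_j-\mu_l)\bigl(\log\mu(e^w)-\log\mu(e^{w'})\bigr).
$$
Along the segment from $w'$ to $w$, the derivative of $\log\mu(s)$ is $(w_j-w_l)(\mu_js_j-\mu_ls_l)/\mu(s)$. The coordinates of $s$ make acute angles with one another, so $|\mu_js_j-\mu_ls_l|\le|\mu(s)|$. Hence
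$$
|g_j-g_l|\le(1-\delta/N)|w_j-w_l| .
$$
It follows that $w_j\mapsto2\pi i\rho_j/N+g_j-\frac1k\sum g_l$ maps $\mathcal K$ to itself. Brouwer's theorem gives a fixed point, and it solves the equations because $\sum g_l$ is real. At this point $(w_j-w_l)(1-\eta)=2\pi i(l-j)/N$ with $|\eta|<1$. Thus $\vartheta_j>\vartheta_l$ for $j<l$.
\end{proof}

\begin{proof}[Proof of the cases $k=2,3$]
Take $s=(e^{i\vartheta},e^{-i\vartheta})$ or $s=(e^{i\vartheta},c,e^{-i\vartheta})$, with $0\le\vartheta<\pi/2$ and $c>0$. The function
$$
V=\Im h_1=N\vartheta-\sum_{\mu_1>\mu_k}(\mu_1-\mu_k)\arg\mu(s)
$$
vanishes at $\vartheta=0$, satisfies $V\ge\delta\vartheta$, is nondecreasing in $c$, and extends continuously to $\vartheta=\pi/2$. For $k=2$ we need only $V=\pi$, and this has a solution since $\delta\ge3$.

For $k=3$ we need $V=2\pi$ and $U=0$, where
$$
U=h_2-\Re h_1=\sum_\mu\Bigl(\mu_2\log\frac c{|\mu(s)|}+\mu_1\log|\mu(s)|\Bigr).
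$$
For bounded $c$, every term is bounded above uniformly in $\vartheta$, since $|\mu(s)|\ge\mu_2c$. A term with $\mu_1\mu_2>0$ is at most $\log c+O(1)$. So $U\to-\infty$ uniformly as $c\to0$. Similarly $U\to+\infty$ as $c\to\infty$, uniformly for $\vartheta\le\vartheta_0<\pi/2$. Hence the set $U=0$ contains a continuum joining $\vartheta=0$ to $\vartheta=\vartheta_0$. It is therefore enough to find $c_0$ such that $V(\pi/2,c_0)>2\pi$, and such that $U<0$ for $c\le c_0$ and $\vartheta$ near $\pi/2$. By the table above there are three cases.

Suppose $\delta\ge4$. As $E$ is not a sum of line bundles, some weight has $\mu_1>\mu_3$ and $\mu_2>0$. Then $V(\pi/2,c)>\delta\pi/2$ for all $c$, and a small $c_0$ works.

Suppose $(1,0,1)$ is a weight. Its term $\log(2\cos\vartheta)$ tends to $-\infty$, so the condition on $U$ holds for every $c_0$. A large $c_0$ works, because $\lim_{c\to\infty}V(\pi/2,c)\ge\delta_1\pi/2>2\pi$.

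Otherwise $E=\Sym^3\cS^*$. Then
$$
U(\pi/2,c)=7\log c-\tfrac32\log(4c^2+1),\qquad V(\pi/2,1)=\tfrac{5\pi}2-\arctan2,
$$
and $c_0=1$ works.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By Lemmas \ref{orth}, \ref{criterion} and \ref{bott}, it suffices to continue $I_\nu$ along $(0,z_c)$ and to prove \eqref{local}.

\emph{Step 1: an integral representation.} Put $p^{(j)}=\prod_\mu p_\mu^{\mu_j}$ and
$$
\Phi(q,x)=\sum_{m\ge0}\frac{(-1)^{(k-1)m}q^{m+x}}{\Gamma(1+m+x)^N}\pmod{x^N}.
$$
With $\theta_j=z_j\partial/\partial z_j$, termwise integration gives, for small $z$,
\begin{equation}\label{abel}
\Delta(x)I_\nu=\frac{\prod_j\Gamma(1+x_j)^N}{\prod_\mu\Gamma(1+\nu_1+\mu(x))}\,
\Delta(\theta)\int_{\R_{>0}^r}e^{-\sum p_\mu}p^\nu\prod_j\Phi(z_jp^{(j)},x_j)\,dp\,\Big|_{z_j=z}.
\end{equation}

Let $B_1,\ldots,B_{N-1}$ be independent random variables on $[0,1]$, where $B_l$ has density proportional to $B^{l/N-1}(1-B)^{-l/N}$, and put $W=\prod B_l^{1/N}$. The Gauss multiplication formula says that
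$$
\Gamma(1+\sigma)^{-N}=\mathbb E\bigl[(NW)^{N\sigma}\bigr]\big/\Gamma(1+N\sigma).
$$
Let $\Lambda=(\frac{k-1}2+\Z)\cap(-\frac N2,\frac N2]$ and $\mathcal E(y)=\sum_{m\ge0}y^{m+Nx}/\Gamma(1+m+Nx)$. Summing over roots of unity gives
$$
\Phi(q,x)=\frac1N\sum_{\lambda\in\Lambda}e^{-2\pi i\lambda x}\,\mathbb E\bigl[\mathcal E(e^{2\pi i\lambda/N}NWq^{1/N})\bigr].
$$
Now $\mathcal E(y)=e^y-e^y\Gamma(Nx,y)/\Gamma(Nx)$. By the asymptotics of the incomplete Gamma function, the second term is $O((1+|\log y|)^N)$ on closed subsectors of $|\arg y|<3\pi/2$. Hence
\begin{equation}\label{modes}
\Phi=\sum_{\lambda\in\Lambda}e^{-2\pi i\lambda x}\Phi_\lambda(q)+\Phi_\infty(q,x),\qquad
\Phi_\lambda=\frac1N\mathbb E\exp(e^{2\pi i\lambda/N}NWq^{1/N}),
\end{equation}
where $\Phi_\infty=O((1+|\log q|)^N)$ on closed subsectors of $|\arg q^{1/N}|<\pi/2$.

For $\lambda\in(\Lambda\cup\{\infty\})^k$, let $P_\lambda(z_1,\ldots,z_k)$ be the integral in \eqref{abel} with the $j$th factor replaced by $\Phi_{\lambda_j}$. Permuting the entries of $\lambda$ permutes the variables. If a finite entry is repeated, $\Delta(\theta)P_\lambda$ therefore vanishes on the diagonal. The permutations of $\rho$ together contribute
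$$
\prod_{j<l}\bigl(-2i\sin\pi(x_j-x_l)\bigr)\cdot\Delta(\theta)P_\rho\big|_{z_j=z}.
$$
As in \cite[\S6]{GGI}, we have
$$
\G_F=\prod_j\Gamma(1+x_j)^N\prod_{j<l}\frac{\sin\pi(x_j-x_l)}{\pi(x_j-x_l)}.
$$
So the contribution of these terms to $I_\nu$ is
\begin{equation}\label{main}
(-2\pi i)^{\binom k2}\,\G_\nu\,\Delta(\theta)P_\rho\big|_{z_j=z}.
\end{equation}

\emph{Step 2: the other terms are holomorphic along $(0,z_c]$.} For $u\in\Sigma$ consider the arithmetic and geometric means
$$
A_j=\frac1N\sum_\mu\mu_ju_\mu,\qquad G_j=\prod_\mu u_\mu^{\mu_j/N}\le A_j .
$$
Any two indices lie in the support of a common weight. So $A_j=G_j$ holds for all $j$ only at the barycenter of $\Sigma$, and there every positive combination of the $A_j-G_j$ has a nondegenerate minimum.

Let $s$ be as in Lemma \ref{saddle}. Choose angles $|\varphi_\mu|<\pi/2$ and numbers $a_j>0$ such that $|\mu(s)|\cos\varphi_\mu=\mu(a)$ for all $\mu$. For small $z$ we may rotate the contour to $p_\mu=t|\mu(s)|e^{i\varphi_\mu}u_\mu$, with $t>0$ and $u\in\Sigma$. Put
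$$
\psi_j=\frac1N\Bigl(2\pi\lambda_j+\sum_\mu\mu_j\varphi_\mu\Bigr),\qquad b_j=|s_j|\max(0,\cos\psi_j),
$$
with $b_j=0$ if $\lambda_j=\infty$. Note that $|\psi_j|<3\pi/2$. Since $\Re h_j(s)=\log z_c$, the integrand for $0<z_j\le z_c$ is bounded by
$$
\exp\Bigl(-Nt\sum_j(a_jA_j-b_jG_j)\Bigr)
$$
times $|p^\nu|$ and powers of logarithms. If $b_j\le a_j$ for all $j$ and $b\ne a$, the sum in the exponent is positive on $\Sigma$. Then $P_\lambda$ is holomorphic near the diagonal segment $(0,z_c]$. We show that this can be arranged whenever the finite entries of $\lambda$ are distinct and $\lambda$ is not a permutation of $\rho$.

Let $k\ge4$. List the finite entries first, in decreasing order, so that $\lambda_j-\rho_j$ is nonincreasing on them. Choose $m$ such that these differences are $\ge0$ for $j<m$ and $\le0$ for $j>m$. Since $\vartheta_1-\vartheta_k<\pi/2$, we may take $\varphi_\mu=\arg\mu(s)-\vartheta_m$ and $a_j=|s_j|\cos(\vartheta_j-\vartheta_m)$. Then
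$$
\psi_j=(\vartheta_j-\vartheta_m)+2\pi(\lambda_j-\rho_j)/N,
$$
and the two summands never have opposite signs. So $b_j\le a_j$, strictly if $\lambda_j\ne\rho_j$.

Let $k\le3$. Arrange that $\lambda_1,\lambda_k\ne0$, and take $a_j=\Re s_j$. Unless $\lambda_1$ and $\lambda_k$ are finite and of the same sign, we may order them so that $\lambda_1\ge\rho_1$ and $\lambda_k\le\rho_k$ whenever they are finite. The previous argument then applies with $\varphi_\mu=\arg\mu(s)$. If they are finite and both have sign $\pm$, take $\varphi_\mu=\pm|\arg\mu(s)|$. Then $|\psi_1|,|\psi_k|\ge\vartheta_1$, and one inequality is strict because $\lambda_1\ne\lambda_k$. For $k=3$ we also have $b_2\le s_2=a_2$.

\emph{Step 3: the term $P_\rho$.} Use the contour $p_\mu=t\mu(s)u_\mu$ and integrate over $t$. Up to a nonzero constant,
$$
P_\rho=\mathbb E\int_\Sigma f^{-r-\nu_+}u^\nu du,\qquad
f=N\sum_js_j\bigl(A_j-(z_j/z_c)^{1/N}W_jG_j\bigr),
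$$
where the $W_j$ are independent copies of $W$. For $z_j=z<z_c$ we have $\Re f>0$. For $z_j=z_c$, $\Re f$ vanishes only when $u$ is the barycenter and all $W_j=1$.

At that point Lemma \ref{pinch} applies, with $r-1$ variables on $\Sigma$ and the $k(N-1)$ variables $1-B_l$, whose exponents are $a=1-l/N$. We get $P_\rho=R+\tau^{\kappa'}g$ with $g$ a unit, where
$$
\kappa'=-r-\nu_++\frac{r-1}2+\frac{k(N-1)}2=\kappa(\nu)+\binom k2 .
$$
At $z_j=z_c$ we have $\theta_j\tau=-s_j/r$. The $s_j$ are distinct, so $\Delta(\theta)$ lowers the exponent by exactly $\binom k2$. Since $\sum s_j\ne0$, the restriction of $\tau$ to the diagonal is a local coordinate. Together with \eqref{main} and Step 2, this proves \eqref{local}.
\end{proof}

\section{The differential equations of threefolds}

\begin{proof}[Proof of Theorem 3]
Suppose first that \eqref{twist} is known for $X$. On $X$ we have $\G_X=1-\zeta(2)c_2-\zeta(3)c_3$. The component of $I$ in $H^2(F)$ is $y_1H$; when $\ell>1$ this follows from the symmetry. With $f_j=y_j/(2\pi i)^j$ we find $Z=df_3+bf_1+af_0$, and \eqref{twist} becomes
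$$
f_3\mapsto f_3+\frac adZ,\qquad f_2\mapsto f_2-\frac bdZ,\qquad f_1\mapsto f_1,\qquad f_0\mapsto f_0-Z .
$$
This is the second matrix in \eqref{matrices}. The first comes from $I=z^H(1+O(z))$.

By their construction in \cite{BvS,BCKS,Tjotta}, the fifteen operators annihilate $y_0$. They therefore annihilate its continuation $y_0-Z$. The continuations of $Z$ around $0$ span the same space as $y_0,\ldots,y_3$. So these functions form the Frobenius basis.

It remains to prove \eqref{twist} for the section of $Y$, and we check the hypotheses of Proposition \ref{laplace}. Quantum multiplication by $H$ on $Y$ was computed in \cite[\S5]{Tjotta} and in \cite{Meng}. Its characteristic polynomial is
$$
y(y^3+q)^2(y^6-35qy^3-243q^2).
$$
So (a) holds, with $T(q)=3(\eta q)^{1/3}$ and $\eta=(35+13\sqrt{13})/2>40$. Condition (c) is then immediate, and (d) is Kodaira vanishing.

For (b) we use that $Y$ is the zero locus of $\mathcal Q^*(1)$ on $\Gr(2,8)$, where $\mathcal Q$ is the quotient bundle \cite{BF}. Equivalently, it is the zero locus of $\wedge^5\cS^*$ on $\Gr(6,8)$. Since the index exceeds one, its $J$-function is the restriction of the series \eqref{I2} for this bundle \cite{CKS,Coates}. Formula \eqref{abel} holds for all $z>0$, with $\nu=0$ and $p^{(j)}=\prod_{l\ne j}p_l$.

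In place of \eqref{modes} we expand $\Phi=\sum_{\lambda\in\Lambda}e^{-2\pi i\lambda x}\tilde\Phi_\lambda(q)$ in the basis $e^{-2\pi i\lambda x}$ of $\C[x]/(x^8)$. The $\tilde\Phi_\lambda$ are the solutions dual to the Mellin-Barnes integrals $\int\Gamma(\sigma)^8(e^{2\pi i\lambda}q)^{-\sigma}d\sigma$; see \cite[\S5]{GGI}. Barnes' asymptotic expansion of these integrals is valid for $|2\pi\lambda|<9\pi$ \cite[\S5.7]{Luke}. Hence, as $q\to+\infty$, $\tilde\Phi_\lambda$ and its derivatives are bounded by a power of $q$ times $\exp(8q^{1/8}\cos\frac{\pi\lambda}4)$.

As in \eqref{main}, the permutations of $\rho$ contribute a scalar multiple of $\G_Y$. Every other $\lambda$ with distinct entries has an entry $\pm7/2$. Put $g_j=(p^{(j)})^{1/8}$. After reordering, the exponent in the corresponding integral at $z=t^3$ is at most
$$
8t^{3/8}\Bigl((g_1+g_2-g_6)\cos\frac\pi8+(g_3+g_4-g_5)\sin\frac\pi8\Bigr)-\sum p_j .
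$$
For nonnegative numbers we have $w(u+v)-uv\le\max(u,v,w)^2$. Writing $\sum p_j=5\varrho$ and using the inequality of the means, we obtain
$$
g_1+g_2-g_6\le\bigl(p_3p_4p_5\max(p_1,p_2,p_6)^2\bigr)^{1/8}\le(4\varrho^5)^{1/8},
$$
and likewise for $g_3+g_4-g_5$. Since $4(\cos\frac\pi8+\sin\frac\pi8)^8=(1+\sqrt2)^4<34$, the exponent is at most
$$
8(34t^3\varrho^5)^{1/8}-5\varrho\le3\cdot34^{1/3}t .
$$
These terms are therefore $O(e^{(T(1)-\epsilon)t})$. On the other hand \eqref{asymp}, which uses only (a), gives $J(t^3)\sim t^{-3}e^{T(1)t}\gamma$ with $\gamma\ne0$. So $\gamma$ is a multiple of $\G_Y$, which is (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AESZ} G. Almkvist, C. van Enckevort, D. van Straten and W. Zudilin, \emph{Tables of Calabi-Yau equations}, arXiv:math/0507430.
\bibitem{BCKS} V. Batyrev, I. Ciocan-Fontanine, B. Kim and D. van Straten, \emph{Conifold transitions and mirror symmetry for Calabi-Yau complete intersections in Grassmannians}, Nuclear Phys. B 514 (1998).
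\bibitem{BvS} V. Batyrev and D. van Straten, \emph{Generalized hypergeometric functions and rational curves on Calabi-Yau complete intersections in toric varieties}, Comm. Math. Phys. 168 (1995).
\bibitem{BF} P. Belmans and H. Franzen, \emph{On Chow rings of quiver moduli}, arXiv:2307.01711.
\bibitem{BCK} A. Bertram, I. Ciocan-Fontanine and B. Kim, \emph{Two proofs of a conjecture of Hori and Vafa}, Duke Math. J. 126 (2005).
\bibitem{CYY} Y.-H. Chen, Y. Yang and N. Yui, \emph{Monodromy of Picard-Fuchs differential equations for Calabi-Yau threefolds}, J. Reine Angew. Math. 616 (2008).
\bibitem{CL} D. Cheong and C. Li, \emph{On the Conjecture $\mathcal O$ of GGI for $G/P$}, Adv. Math. 306 (2017).
\bibitem{Chow} C. H. Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.
\bibitem{CKS} I. Ciocan-Fontanine, B. Kim and C. Sabbah, \emph{The abelian/nonabelian correspondence and Frobenius manifolds}, Invent. Math. 171 (2008).
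\bibitem{Coates} T. Coates, \emph{The quantum Lefschetz principle for vector bundles as a map between Givental cones}, arXiv:1405.2893.
\bibitem{EHKR} R. Eager, K. Hori, J. Knapp and M. Romo, \emph{Grade restriction rule for D-brane transport in non-abelian gauged linear sigma models}, arXiv:2611.24250.
\bibitem{ES} C. van Enckevort and D. van Straten, \emph{Monodromy calculations of fourth order equations of Calabi-Yau type}, arXiv:math/0412539.
\bibitem{GGI} S. Galkin, V. Golyshev and H. Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016).
\bibitem{GHIKLS} S. Galkin, J. Hu, H. Iritani, H. Ke, C. Li and Z. Su, \emph{Revisiting Gamma conjecture I: counterexamples and modifications}, arXiv:2405.16979.
\bibitem{GI} S. Galkin and H. Iritani, \emph{Gamma conjecture via mirror symmetry}, arXiv:1508.00719.
\bibitem{Givental} A. Givental, \emph{Equivariant Gromov-Witten invariants}, Internat. Math. Res. Notices (1996).
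\bibitem{Horja} R. P. Horja, \emph{Hypergeometric functions and mirror symmetry in toric varieties}, arXiv:math/9912109.
\bibitem{IIM} D. Inoue, A. Ito and M. Miura, \emph{$I$-functions of Calabi-Yau 3-folds in Grassmannians}, arXiv:1607.08137.
\bibitem{Iritani} H. Iritani, \emph{Mirror symmetric Gamma conjecture for Fano and Calabi-Yau manifolds}, arXiv:2307.15940.
\bibitem{Luke} Y. L. Luke, \emph{The special functions and their approximations}, vol. I, Academic Press, 1969.
\bibitem{Martin} S. Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.
\bibitem{Meng} J. Meng, \emph{Quantum cohomology of a Fano quiver moduli space}, arXiv:2412.15987.
\bibitem{Pham} F. Pham, \emph{Singularities of integrals}, Springer, 2011.
\bibitem{Tjotta} E. Tj{\o}tta, \emph{Rational curves on the space of determinantal nets of conics}, arXiv:math/9802037.
\bibitem{Wasow} W. Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.
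\end{thebibliography}

\end{document}
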